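\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\bM}{\mathbf M}
\newcommand{\bm}{\mathbf m}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\begin{center}
{\bf QUANTUM $N$-SOLITONS OF THE MAXWELL-BLOCH LATTICE\\ AND THEIR CLASSICAL LIMIT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct the quantum $N$-solitons of the $q$-deformed Maxwell-Bloch lattice and prove that their classical limit is the $N$-soliton solution of Rybin, Timonen, Varzugin and Bullough. Those authors conjectured that the one-soliton is a limit of matrix elements of the electric field between long Bethe strings. With the limit properly specified, this is the simplest case of our result, which holds for every $N$ and every local observable. On the states with $N$ strings, the observable differs from the quantized $N$-soliton formula by an operator whose norm vanishes with $\hbar$, uniformly in space and time. The proof rests on an exact quantum form of the Darboux-B\"acklund dressing conditions, in which the norming constants are operators that lengthen the strings.
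\end{abstract}

\section{Introduction}

The lattice Maxwell-Bloch (LMB) system \cite{brbt,brt} is an integrable discretization of the equations of self-induced transparency (SIT). It exists both as a classical system and as a quantum system solvable by the Bethe ansatz. It is therefore a natural model in which to ask how optical solitons are built from bound states of many quanta.

Rybin, Timonen, Varzugin and Bullough \cite{rtvb} found the classical $N$-soliton solutions by a dressing method. They conjectured that the electric field of one soliton is the limit $M\to\infty$ of a matrix element between Bethe strings of lengths $M$ and $M-1$. They also suggested that the dressing matrix has a quantum counterpart. In this paper we identify that counterpart and use it to prove the conjecture, together with its extension to any number of solitons and to all local observables.

The relation between solitons and quantum bound states goes back to \cite{gj,tfs}. Wadati and co-workers \cite{wad} recovered the single soliton of the nonlinear Schr\"odinger equation from string form factors, and Lai and Haus \cite{lh} studied wave packets of strings and their collisions. The single SIT soliton was obtained from many-photon bound states in \cite{mah}. Quantum Jost and Floquet operators, and Gelfand-Levitan equations with bound states, appear in \cite{smi,rs}. Babelon, Bernard and Smirnov \cite{bbs} interpreted the bootstrap form factors of the restricted sine-Gordon model as matrix elements of a quantized $n$-soliton system, on an analytically continued phase space. We know of no earlier proof that multi-string states converge to a general $N$-soliton solution with prescribed positions and phases.

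Each cell $n\in\mathbb Z$ of the LMB system carries an electric field $\beta_n$ and a spin $(X_n,H_n)$. The Hamiltonian is
\be
\mathcal H=\frac12\sum_n\Big\{g\big[\chi_n^*(\beta_{n+1}+\beta_n)+\chi_n(\beta_{n+1}^*+\beta_n^*)\big]+iq^{2H_n}(\beta_{n+1}^*\beta_n-\beta_{n+1}\beta_n^*)\Big\},\label{ham}
\ee
where $q=e^\gamma$, $\gamma>0$, $g=\sqrt{2\gamma}$ and $\chi_n=q^{H_n/2}X_nq^{H_n/2}$. We also write $q^{2N_n}=1+2\gamma\beta_n^*\beta_n$ and $s_n=g\chi_n+iq^{2H_n}\beta_n$. In the quantum system the star is the adjoint, and
\be
\begin{aligned}
[\beta_n,\beta_n^*]&=\frac{q^{2\hbar}-1}{2\gamma}\,q^{2N_n},& [N_n,\beta_n]&=-\hbar\beta_n,\\
[X_n^*,X_n]&=\frac{\sinh\gamma\hbar}{\gamma}\,\frac{\sinh 2\gamma H_n}{\gamma},\quad& [H_n,X_n]&=-\hbar X_n .
\end{aligned}\label{comm}
\ee
As $\hbar\to0$, $(i/\hbar)[\cdot,\cdot]$ becomes the Poisson bracket of \cite{rtvb}, and $\partial_tO=\{\mathcal H,O\}$ gives the classical LMB equations.

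We take the Fock representation for the field and the $(2J+1)$-dimensional representation for the spin, with $S=\hbar J$. The vacuum $\Omega$ is the attenuator state $N_n=0$, $H_n=-S$. The Hilbert space $\mathfrak H$ is spanned by the configurations with finitely many quanta above $\Omega$. The classical limit is $J\to\infty$, $\hbar=S/J\to0$, at fixed $\gamma$ and $S$. Throughout,
\be
p=q^{-\hbar},\qquad c=p^{-1}-p,\qquad \sigma=q^{-2S}=p^{2J}.
\ee

The conjecture of \cite{rtvb} needs two specifications. First, the soliton eigenvalue will have modulus $p^M$, so $\hbar M$ must stay finite as $M\to\infty$. Second, a matrix element between translation eigenstates has modulus independent of $n$, so the strings must be formed into normalized wave packets, as in \cite{wad}. The exact dressing conditions are Eqs.~(\ref{qd}) below, and the main result is Eq.~(\ref{main}). Eqs.~(\ref{ff}) and (\ref{coh}) are its consequences for matrix elements and states, and the conjecture is Eq.~(\ref{conj}).

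\section{The quantum $q$-deformed solitons}

We begin with the linear problem. Regard fields and spins as alternate sites $r$ of one chain, with
\[
\begin{aligned}
K_{2n}&=q^{-N_n},& Y_{2n}&=-igK_{2n}^{1/2}\beta_nK_{2n}^{1/2},& (\epsilon_{2n},\sigma_{2n})&=(-1,0),\\
K_{2n+1}&=q^{-H_n-S},\ & Y_{2n+1}&=-2\gamma q^{-S}X_n,& (\epsilon_{2n+1},\sigma_{2n+1})&=(1,\sigma).
\end{aligned}
\]
In an orthonormal basis labelled by the number of quanta, $K_r|m\rangle=p^m|m\rangle$ and $Y_r|m\rangle=y_m|m-1\rangle$, where $py_m^2=(1-p^{2m})(1-\sigma_r^2p^{2-2m})$. Put
\be
\ell_r(z)=\frac1{1-\sigma_rz}\begin{pmatrix}\epsilon_r(\sigma_rK_r^{-1}-zK_r)&Y_r^*\\ \epsilon_rzY_r&K_r-z\sigma_rK_r^{-1}\end{pmatrix},\qquad L_n=\ell_{2n+1}\ell_{2n}.
\ee
For commuting variables and $z=\zeta^2$, $L_n$ is the Lax matrix of \cite{rtvb}, up to a scalar factor and conjugation by $\operatorname{diag}(1,\zeta)$.

For a finite interval $I$ of cells let $T=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be the product of the $L_n$, with $n$ increasing to the left. Then $C\Omega=0$, $D\Omega=\Omega$ and $A\Omega=a(z)\Omega$. Each cell contributes to $a(z)$ the Blaschke product
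\be
\kappa(z)=z\,\frac{\sigma-z}{1-\sigma z}.
\ee

We need four properties of $T$. Each is checked on one site, and passes to products because entries at different sites commute. The first is the Yang-Baxter relation $R\,T_1(z)T_2(u)=T_2(u)T_1(z)R$. The nonzero entries of $R$ are $R^{11}_{11}=R^{22}_{22}=f(z,u)$, $R^{12}_{12}=R^{21}_{21}=1$, $R^{21}_{12}=h(z,u)$ and $R^{12}_{21}=-h(u,z)$, where
\[
f(z,u)=\frac{p^{-1}z-pu}{z-u},\qquad h(z,u)=\frac{cz}{z-u}.
\]
In particular the operators $B(u)$ commute, and
\be
\begin{aligned}
D(z)B(u)&=f(z,u)B(u)D(z)-h(z,u)B(z)D(u),\\
A(z)B(u)&=f(u,z)B(u)A(z)+h(z,u)B(z)A(u),\\
[C(z),B(u)]&=h(z,u)\big(D(z)A(u)-D(u)A(z)\big).
\end{aligned}\label{yb}
\ee
The second and third are the involution and the quantum inverse,
\be
T(1/\bar z)=\frac1{\overline{a(z)}}\begin{pmatrix}D(z)^*&-C(z)^*\\-B(z)^*&A(z)^*\end{pmatrix},\label{inv}
\ee
\be
\begin{pmatrix}D(p^2z)&-pB(p^2z)\\-p^{-1}C(p^2z)&A(p^2z)\end{pmatrix}T(z)=a(z).\label{qdet}
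\ee
The fourth is a bound independent of $I$:
\be
\left\|\begin{pmatrix}A(z)&p^{-1/2}C(z)\\p^{1/2}B(z)&D(z)\end{pmatrix}\right\|\le1,\qquad |z|\le p.\label{contr}
\ee
To check it on one site put $z=pw$. On the span of $e_1\otimes|m\rangle$ and $e_2\otimes|m+1\rangle$ the matrix acts as
\[
\frac1{1-p\sigma_rw}\begin{pmatrix}\epsilon_r(x_1-wx_2)&\epsilon_rwx_3\\x_3&x_2-wx_1\end{pmatrix},\qquad (x_1,x_2,x_3)=(\sigma_rp^{-m},\,p^{m+1},\,p^{1/2}y_{m+1}).
\]
This is unitary for $|w|=1$, because $x_1x_2=p\sigma_r$ and $x_1^2+x_2^2+x_3^2=1+p^2\sigma_r^2$. The remaining basis vectors are fixed, and the maximum principle gives Eq.~(\ref{contr}).

Now cut the lattice just before cell $n$ and write $T=T_+T_-$. For $|w|<1$ define the \emph{quantum dressing matrix}
\be
F_n(w)=\lim_{I\to\mathbb Z}\begin{pmatrix}D_+(pw)&B_-(pw)\\-C_+(pw)&D_-(pw)\end{pmatrix}.\label{Fq}
\ee
The entries and their adjoints converge strongly. Indeed, on a fixed configuration the distant sites act on the vacuum and produce at most a geometric series in $\kappa(pw)$, and Eq.~(\ref{contr}) extends the convergence to $\mathfrak H$. In the same way $A_-(pw)\to0$ strongly. The determinant
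\[
\mathcal A(w)=D_+D_-+C_+B_-=\lim D(pw)
\]
does not depend on $n$.

The classical dressing is fixed by eigenvalues $\bz=(z_1,\dots,z_N)$ and norming constants $b_j\in\mathbb{CP}^1$. We take $\bz$ in the set $\mathcal D$ where the $z_j$ are distinct, $0<|z_j|<1$ and $|z_j|\ne\sigma$. Put
\[
\lambda_j(w)=\frac{|z_j|}{z_j}\,\frac{z_j-w}{1-\bar z_jw},\qquad \Lambda=\lambda_1\cdots\lambda_N .
\]
\emph{Among the matrices $F(w)$ holomorphic in the unit disc, with columns of norm at most one, and with $F(0)$ upper triangular with nonnegative diagonal, exactly one satisfies}
\be
\det F(w)=\Lambda(w),\qquad F(z_j)\binom{b_j}{-1}=0,\quad j=1,\dots,N.\label{cd}
\ee
A solution is the Blaschke-Potapov product $\Pi=Q\,G_N\cdots G_1$, with $G_j=1+(\lambda_j-1)\pi_j$ (cf.\ \cite{ft}). Here $\pi_j$ is the orthogonal projection onto $(G_{j-1}\cdots G_1)(z_j)(b_j,-1)^T$, and the constant unitary matrix $Q$ makes $\Pi(0)$ upper triangular with positive diagonal. It depends smoothly on $(\bz,\bb)$.

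If $F$ is another solution, Eqs.~(\ref{cd}) make $G=F\Pi^{-1}$ holomorphic, with $\det G=1$. The subharmonic function $\operatorname{tr}G^*G$ is at most $2\|\Pi^{-1}\|^2$, which tends to $2$ at the circle. So $\operatorname{tr}G^*G\le2$ everywhere. With $\det G=1$ this forces $G$ to be unitary, hence constant, and the normalization at $w=0$ gives $G=1$.

Let $\Pi_n$ be this solution with $b_j$ replaced by
\be
b_j(n,t)=b_j\,\kappa(z_j)^n\,e^{t(z_j^{-1}-z_j)/2}.\label{bnt}
\ee
Up to the gauge above and a scalar factor, $\Pi_n(\zeta^2)$ is the dressing matrix of \cite{rtvb} for the seed $H=-S$. The $N$-soliton solution is
\be
\beta_n=\frac ig\frac{\Pi_{n,21}'(0)}{\Pi_{n,11}(0)},\qquad
s_{n-1}^*=-\frac{\Pi_{n,12}(0)}{g\,\Pi_{n,22}(0)},\qquad
q^{-N_n-H_n-S}=\frac{\Pi_{n+1,22}(0)}{\Pi_{n,22}(0)}.\label{sol}
\ee
These formulae determine all the variables of each cell as smooth functions on $\mathcal D\times(\mathbb{CP}^1)^N$.

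We turn to the quantum states. Subscripts $\pm$ now refer to the cut at $n=0$. The Bethe vectors $\Psi_I(\bu)=\prod_k\big(B(u_k)/a_+(u_k)\big)\Omega$ are the restrictions to $I$ of one formal vector. The standard multi-component expansion \cite{kbi}, a consequence of Eqs.~(\ref{yb}), gives it as
\be
\Psi(\bu)=\sum_{r_1,r_2,\dots}\ \prod_{r_l>r_k}f(u_l,u_k)\ \prod_k\varphi_{r_k}(u_k)Y_{r_k}^*\ \Omega,\label{bethe}
\ee
with $\varphi_{2n}(u)=\kappa(u)^{-n}/u$ and $\varphi_{2n+1}(u)=\kappa(u)^{-n-1}/(1-\sigma u)$. Its components are symmetric rational functions, with poles only at $u_k=0,\sigma^{\pm1}$. We group the roots into $N$ strings,
\be
u_{jk}=z_jp^{1-2k},\quad k=1,\dots,M_j,\qquad z_j=p^{M_j}\xi_j,\quad \xi_j=e^{i\alpha_j},
\ee
and write $\Psi(\bz)$ for the result. Since $f(u_{jk},u_{j,k+1})=0$, only terms with $r_{j1}\le\dots\le r_{jM_j}$ survive.

\emph{The components of $\Psi(\bz)$ are holomorphic near $p\le|\xi_j|\le1$, except at $\xi_j=p$ when $M_j=2J$.} It suffices to look for poles in one $\xi_j$ with the others generic. The function $\varphi_r$ has a pole of order $\lfloor(r+1)/2\rfloor$ at $\sigma$ and a zero of order $\lfloor r/2\rfloor$ at $1/\sigma$, negative orders having the usual meaning. If $u_{jk}=\sigma$ and $u_{j,k+2J}=1/\sigma$, the ordering of the sites cancels the pole unless both roots sit on the same spin. That spin would then carry $2J+1$ quanta, and the term is zero. So a pole requires the string to contain exactly one of $\sigma^{\pm1}$, and in the annulus this is the stated exception.

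Similarly, for $|\xi|\le1$ a string which contains $1/\sigma$ also contains $\sigma$. Hence
\[
\Theta_m(\xi)=\prod_{k=1}^m\kappa(\xi p^{m+1-2k})
\]
has no poles in the closed disc. It is unimodular on the circle, so it is a Blaschke product, and it is divisible by $\xi^m$. Thus $|\Theta_m(\xi)|\le|\xi|^m$, and $\Theta_m(e^{i\alpha})=e^{iP_m(\alpha)}$ with $P_m'>0$.

Let $\psi(\bM,\alpha)$ be smooth and compactly supported, with $\alpha$ in the chamber $0<\alpha_1<\dots<\alpha_N<2\pi$. Define, component by component,
\[
\Psi[\psi]=\sum_{\bM}\int\psi\,\Psi(\bz)\,d\alpha,\qquad d\alpha=\prod_j\frac{d\alpha_j}{2\pi}.
\]
Put $n_{jk}=\lfloor r_{jk}/2\rfloor$. The coefficient of each surviving term of Eq.~(\ref{bethe}) is one of finitely many smooth functions on the chamber, times
\be
\prod_j\Big[\Theta_{M_j}(\xi_j)^{-n_{jM_j}}\prod_{m<M_j}\Theta_m(p^{M_j-m}\xi_j)^{\,n_{j,m+1}-n_{jm}}\Big].\label{term}
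\ee
For integers $d_j$ let $\psi_d=\psi\prod_j\Theta_{M_j}(\xi_j)^{d_j}$. Integrating by parts twice in each $\alpha_j$, we bound the corresponding term of $\Psi[\psi_d]$ by
\be
\mathrm{const}\,\prod_j\big(1+|n_{jM_j}-d_j|\big)^{-2}\,p^{(n_{jM_j}-n_{j1})/2},\label{decay}
\ee
with a constant independent of $d$. This is summable, so $\Psi[\psi]\in\mathfrak H$.

These packets diagonalize $\mathcal A$. Eqs.~(\ref{yb}) give the usual formula
\be
D(z)\Psi_I(\bu)=\prod_kf(z,u_k)\,\Psi_I(\bu)-\sum_kh(z,u_k)\prod_{l\ne k}f(u_k,u_l)\,\frac{a_+(z)}{a_+(u_k)}\,\Psi_I(z,\bu\setminus u_k).\label{aba}
\ee
For strings the first product telescopes to $\Lambda(z/p)$, and only the outermost roots $u_{jM_j}$ contribute to the sum. For $|z|<p$ we have $|\kappa(z)|<1\le|\kappa(u_{jM_j})|$, so each fixed component of the sum tends to zero as $I\to\mathbb Z$.

By Eq.~(\ref{inv}), $D(z)^*=A(v)/a(v)$ with $v=1/\bar z$. The corresponding formula for this operator has leading coefficient $\prod_kf(u_k,v)=\overline{\Lambda(z/p)}$. Only the innermost roots contribute to its sum, with factors $a_-(u_{j1})/a_-(v)\to0$. Taking first $0<z<p$, $z\neq\sigma$, and then continuing analytically, we obtain
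\be
\mathcal A(w)\Psi[\psi]=\Psi[\Lambda(w)\psi],\qquad \mathcal A(w)^*\Psi[\psi]=\Psi[\overline{\Lambda(w)}\psi].\label{eig}
\ee
Expansion of the product $T$ to first order gives
\[
p^{-1}\mathcal A(0)^{-1}\mathcal A'(0)=\sum_n\big(\sigma-q^{2H_n}-ig^3\chi_n\beta_n^*-ig^3\chi_n^*\beta_{n+1}-g^2q^{2H_n}\beta_{n+1}\beta_n^*\big).
\]
The imaginary part of this operator is $-2\gamma\mathcal H$. So $\mathcal H$ acts on $\psi$ as multiplication by
\be
E=-\frac1{2\gamma p}\sum_j\big(|z_j|^{-1}-|z_j|\big)\sin\alpha_j.\label{energy}
\ee
The translation $\tau$ by one cell acts as multiplication by $\prod_j\Theta_{M_j}(\xi_j)$.

We next normalize the packets, by showing that
\be
\|\Psi[\psi]\|^2=\sum_{\bM}\int|\psi|^2\,\frac{\eta^2}{|\Delta|^2}\,d\alpha,\label{planch}
\ee
where
\[
\Delta=\prod_{i<j}(z_i-z_j),\qquad \eta=\prod_j\big(|z_j|^{-1}-|z_j|\big)^{1/2}\prod_{i<j}|1-\bar z_iz_j| .
\]
Plancherel formulae of this kind are known for the XXZ, $q$-boson and related chains \cite{bg,bcps}. We give a direct derivation for the present one.

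By Eq.~(\ref{eig}) the Taylor coefficients of $\mathcal A$ restrict to commuting normal contractions on the closed span of the packets. Their eigenvalues determine $\bz$ within the chamber. So on a compact set any smooth function $\phi(\bM,\alpha)$ is a continuous function of these eigenvalues. Approximating it by polynomials and comparing components, we see that the same function of the operators maps $\Psi[\psi]$ to $\Psi[\phi\psi]$. Therefore
\be
\langle\Psi[\phi\psi],\Psi[\psi']\rangle=\langle\Psi[\psi],\Psi[\bar\phi\psi']\rangle.\label{mult}
\ee
It is thus enough to prove Eq.~(\ref{planch}) for fixed $\bM$ and for $\psi$ of small support.

For one string, $\Psi=\sum_n\Theta_M^{-n}\tau^n\Psi^0(\xi)$, where $\Psi^0$ collects the configurations whose rightmost occupied cell is $0$. Parseval's identity in the variable $P_M$ gives
\[
\|\Psi[\psi]\|^2=\int|\psi|^2\,\frac{\|\Psi^0\|^2}{P_M'}\,d\alpha .
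\]
To evaluate the weight take $\xi=se^{i\alpha}$ with $s<1$, and let $\Psi_-$ be the part of $\Psi$ supported on $r<0$. Then $\|\Psi_-\|^2=\|\Psi^0\|^2|\Theta_M|^2/(1-|\Theta_M|^2)$, so the weight is $\lim_{s\to1}(1-s^2)\|\Psi_-\|^2$.

For small roots $\Psi_-=\prod_kB_-(u_k)\Omega$, with the half-line operators of Eq.~(\ref{Fq}). Since $A_-\to0$, Eqs.~(\ref{yb}) and (\ref{inv}) give
\[
\begin{aligned}
[B_-(v)^*,B_-(u)]&=\frac{c}{1-u\bar v}\,D_-(u)D_-(v)^*,\\
D_-(v)^*B_-(u)&=f(u,1/\bar v)\,B_-(u)D_-(v)^*.
\end{aligned}
\]
Commuting $B_-(v)^*$ through to the vacuum yields
\[
B_-(v)^*\Psi_-(\bu)=\sum_k\frac{c}{1-u_k\bar v}\prod_{l\ne k}f(u_k,u_l)f(u_l,1/\bar v)\ \Psi_-(\bu\setminus u_k).
\]
The term $k=1$ comes from the first commutator alone, and symmetry supplies the others. For a string $u_1,\dots,u_m$ only $k=m$ survives, and its coefficient telescopes to $p^{-1}(1-p^{2m})/(1-u_1\bar v)$. Iteration gives
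\be
\|\Psi_-\|^2=p^{-M}\prod_{m=1}^M\frac{1-p^{2m}}{1-s^2p^{2m-2}}.
\ee
By Eq.~(\ref{term}) the left side is analytic in $s\in(0,1)$, so this holds on the whole interval. The weight is therefore $p^{-M}-p^M$, which is Eq.~(\ref{planch}) for $N=1$.

For general $N$, Eq.~(\ref{mult}) shows that $\|\Psi[\psi_d]\|$ does not depend on $d$. Let every $d_{j+1}-d_j\to\infty$. By Eq.~(\ref{decay}) we may discard all terms except those in which each string lies wholly to the left of the next. These terms are products of one-string terms, multiplied by $\prod_{i<j}\prod_{k,l}f(u_{jl},u_{ik})$. Now
\[
\Big|\prod_{k,l}f(u_{jl},u_{ik})\Big|=\prod_{l=1}^{M_j}|\lambda_i(z_jp^{-2l})|=\frac1{|\lambda_i(z_j)|},
\]
because the points $z_jp^{-2l}$, $0\le l\le M_j$, are symmetric under reflection in the unit circle. The same terms dominate the corresponding packet of tensor products in $\mathfrak H^{\otimes N}$, whose norm is given by the one-string formula. This proves Eq.~(\ref{planch}).

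We can now define the \emph{quantum $N$-soliton states}. For $\psi$ in $\mathfrak h=\ell^2(\mathbb Z^N)\otimes L^2(\mathbb T^N)$ put
\be
W\psi=\sum_{M_j\ge1}\int\psi(\bM,\alpha)\,\frac{\Delta(\bz)}{\eta(\bz)}\,\Psi(\bz)\,d\alpha .
\ee
The components of $\Psi$ are bounded on the torus, so Eqs.~(\ref{eig}) and (\ref{planch}) extend by density. The kernel is antisymmetric in the strings. Hence $\|W\|\le\sqrt{N!}$, and $W$ is isometric on functions supported in a small neighbourhood of any point of $\mathcal D$.

On $\mathfrak h$ let $U_j$ be the unitary shift raising $M_j$ by one, and put
\be
k_j=-i\,\partial/\partial\alpha_j,\qquad \hat z_j=p^{M_j}\xi_j,\qquad \hat b_j=U_j\,p^{-k_j}.
\ee
Then $\hat z_j\hat b_j=p^2\hat b_j\hat z_j$. We show that the $\hat b_j$ are the quantum norming constants.

Adding the root $pz_j$ to string $j$ gives a string of length $M_j+1$, with $z_j'=p^2z_j$ and $\xi_j'=p\xi_j$. Call the new data $\bz'$. Eq.~(\ref{qdet}) for $T_+$ expresses $a_+T_-$ in terms of $T_+$ and $T$, and the second column reads
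\[
\begin{aligned}
a_+(z)B_-(z)&=D_+(p^2z)B(z)-pB_+(p^2z)D(z),\\
a_+(z)D_-(z)&=-p^{-1}C_+(p^2z)B(z)+A_+(p^2z)D(z).
\end{aligned}
\]
Apply this to $\Psi_I(\bz)$ at $z=pz_j$, where the first term of Eq.~(\ref{aba}) vanishes. We find
\be
\begin{aligned}
B_-(pz_j)\Psi_I(\bz)&=D_+(pz_j')\Psi_I(\bz')+\mathcal E_1,\\
D_-(pz_j)\Psi_I(\bz)&=-p^{-1}C_+(pz_j')\Psi_I(\bz')+\mathcal E_2.
\end{aligned}\label{fin}
\ee
The remainders are $B_+$ or $A_+$ applied to the sum in Eq.~(\ref{aba}). Take their component on a fixed configuration, and let $\nu$ be the last cell of $I$. On the empty cells of this configuration to the far right, $A_+$ and $B_+$ contribute one factor $\kappa(pz_j')$ per cell. So for large $I$ the component has the form
\[
\sum_i\rho_i(\bz)\big[\kappa(pz_j')/\kappa(u_{iM_i})\big]^{\nu},
\]
where the $\rho_i$ are rational and independent of $I$. Their poles lie where some $z_i$ or $z_i/z_l$ is an integer power of $p$. The component therefore tends uniformly to zero on a torus with generic radii $|\xi_i|$ slightly larger than one.

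Suppose $M_j\ne2J-1$, and let $\psi$ be a trigonometric polynomial at level $\bM$. Multiply Eqs.~(\ref{fin}) by $\Delta(\bz)\Delta(\bz')\psi$ and integrate over that torus. By the holomorphy proved above, the left sides can be moved to $|\xi_i|=1$ and the first terms on the right to $|\xi_i'|=1$. The latter shift multiplies $\xi_j^k$ by $p^{-k}$, and so produces $\hat b_j$. Let $I\to\mathbb Z$, and write $F_0(w)=\sum_mF^{(m)}w^m$ and $\Delta'=\Delta(\bz')$. The result is the pair of \emph{exact quantum dressing conditions}
\be
\begin{aligned}
\sum_{m\ge0}\Big(F^{(m)}_{11}\,W\eta\,\hat z_j^m\,\hat b_j\,\Delta-F^{(m)}_{12}\,W\eta\,\hat z_j^m\,\Delta'\Big)\psi&=0,\\
\sum_{m\ge0}\Big(p^{-1}F^{(m)}_{21}\,W\eta\,\hat z_j^m\,\hat b_j\,\Delta-F^{(m)}_{22}\,W\eta\,\hat z_j^m\,\Delta'\Big)\psi&=0.
\end{aligned}\label{qd}
\ee
The series converge geometrically, since $\|F^{(m)}_{ab}\|\le p^{-1/2}$ by Eq.~(\ref{contr}). Together with $\mathcal A(w)W=W\Lambda(w)$, these are Eqs.~(\ref{cd}) at finite $\hbar$.

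We are ready for the classical limit. Let $G(\bz,\bb)$ be smooth and compactly supported on $\mathcal D\times(\mathbb{CP}^1)^N$. Expand it in $\theta_j=\arg b_j$ and $\alpha_j=\arg z_j$, and quantize term by term:
\[
G=\sum_{\bm,\mathbf l}e^{i\bm\cdot\theta+i\mathbf l\cdot\alpha}\,G_{\bm\mathbf l}(|\bz|,|\bb|),\qquad
\Op G=\sum_{\bm,\mathbf l}U^{\bm}\xi^{\mathbf l}\,G_{\bm\mathbf l}(p^{\bM},p^{-\mathbf k}).
\]
The second series converges in norm, uniformly in $\hbar$. Our main result is the following.

\emph{Let $O$ be a fixed polynomial in finitely many of the operators $\beta_n$, $\beta_n^*$, $\chi_n$, $\chi_n^*$, $q^{\pm N_n}$, $q^{\pm H_n}$. Let $O^\cl(\bz,\bb)$ be its value at $t=0$ on the $N$-soliton solution Eqs.~(\ref{sol}). Then for every $N$ and every $\omega\in C_c^\infty(\mathcal D)$,}
\be
\lim_{\hbar\to0}\big\|\,O\,W\omega(\hat\bz)-W\Op(\omega\,O^\cl)\,\big\|=0.\label{main}
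\ee

For the proof, consider bounded sequences, indexed by $J$, of operators on $\mathfrak h\oplus\mathfrak H$, modulo sequences whose norms tend to zero. They form a $C^*$-algebra, which we represent faithfully on a Hilbert space. Let $\mathsf W$ be the class of $W$. There are two commutative subalgebras, one acting on each side of $\mathsf W$.

On the right we have $U_j$, $\xi_j$ and the functions of $\hbar M_j$ and $\hbar k_j$ continuous on $[-\infty,\infty]$. Their commutators tend to zero by uniform continuity. They give a representation of $C(\mathcal Z)$, where $\mathcal Z$ is the compact space with coordinates $(\hbar M_j,\alpha_j,\hbar k_j,\theta_j)$, and $U_j$ represents $e^{i\theta_j}$. The class of $\Op G$ is $G$.

On the left we have the $K_r$, the $Y_r$ and the Taylor coefficients of all the $F_n$. Commutators on one site are $O(\hbar)$. For $z\ne u$ we have $R=1+O(\hbar)$. The Yang-Baxter relation and Eqs.~(\ref{inv}), (\ref{contr}) then bound the commutators among the entries of $T_\pm$ and their adjoints by $O(\hbar)$, uniformly in $I$. These bounds pass to the strong limits, and to the Taylor coefficients by Cauchy's formula on two different circles. Any finite set of generators consists of polynomials in the operators of a finite interval and those of the two half-lines outside it. So the left algebra is also commutative, say $C(\mathcal Y)$.

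A point $y\in\mathcal Y$ gives numerical matrices $L_n(w)$ and $F_n(w)$. By Eq.~(\ref{contr}) each $F_n$ is holomorphic with columns of norm at most one. Also $F_n(0)$ is upper triangular with nonnegative diagonal, and the definition of $T_\pm$ gives
\be
\det L_n=\kappa,\qquad F_{n+1}\operatorname{diag}(\kappa,1)=L_nF_n.\label{rec}
\ee
The field $\beta_n$ is unbounded, but on the range of $W\omega$ we have $K_{2n}\ge2\delta$, where $2\delta=\min_{\operatorname{supp}\omega}\prod_j|z_j|$. The factors of $O$ change the number of quanta by a bounded amount. So for small $\hbar$ we may replace $K_{2n}$ by $\max(K_{2n},\delta)$ in all negative powers, without changing $OW\omega$. Then $O\in C(\mathcal Y)$.

Call a function $\rho(y,x)=\sum_m\phi_m(y)\phi_m'(x)$ on $\mathcal Y\times\mathcal Z$ a \emph{constraint} if $\phi_m,\phi_m'$ are continuous, $\sum\|\phi_m\|\|\phi'_m\|<\infty$ and $\sum\phi_m\mathsf W\phi_m'=0$. Choose a continuous cutoff $\omega_0(\hbar\bM)$ which equals one on $\operatorname{supp}\omega$ and is compactly supported in $0<|z_j|<1$, $|z_j|\ne\sigma$. For small $\hbar$ it vanishes when $M_j=2J-1$.

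In Eqs.~(\ref{qd}) replace $\psi$ by $(1+p^{-2k_j})^{-1/2}\omega_0\psi$, and move $\hat b_j$ past $\Delta$ using $\hat z_j\hat b_j=p^2\hat b_j\hat z_j$. All the operators are then uniformly bounded, and the identities extend to $\mathfrak h$. They and Eq.~(\ref{eig}) give the constraints
\[
\omega_0\,\eta\,\Delta\,(1+|b_j|^2)^{-1/2}F_0(z_j)\binom{b_j}{-1},\qquad \omega_0\,\big(\det F_0(w)-\Lambda(w)\big).
\]

Let $(y,x)$ be a common zero of all constraints, with $x$ lying over $\operatorname{supp}\omega$. Then $F_0$ satisfies Eqs.~(\ref{cd}), so $F_0=\Pi_0$ by uniqueness. Since $\kappa(z_j)\ne0$, Eqs.~(\ref{rec}) carry these conditions to every $n$ with $b_j\to b_j\kappa(z_j)^n$, and hence $F_n=\Pi_n$. The second column of the recursion at $w=0$ gives $K_{2n}K_{2n+1}=\Pi_{n+1,22}(0)/\Pi_{n,22}(0)\ge\Lambda(0)\ge2\delta$, together with the formula for $s_n^*$ in Eqs.~(\ref{sol}). Its $(2,1)$ entry at order $w$ gives the formula for $\beta_n$. Thus $O(y)=O^\cl(x)$ at every such common zero.

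It remains to deduce the operator identity. We adapt the classical argument for spectral synthesis of the diagonal in a tensor algebra \cite{var}. Let $\mathsf E$ and $\mathsf E'$ be the spectral measures of the two algebras. Suppose a constraint has $\rho(y,x)\ne0$. Compress its defining identity by the projections of small neighbourhoods $V\ni y$ and $V'\ni x$. Then $Z=\mathsf E(V)\mathsf W\mathsf E'(V')$ satisfies
\[
|\rho(y,x)|\,\|Z\|\le\tfrac12|\rho(y,x)|\,\|Z\|,
\]
so $Z=0$. By compactness, $\mathsf E(V)\mathsf W\mathsf E'(V')=0$ for all closed $V,V'$ whose product contains no common zero.

Treating real and imaginary parts separately, we may assume $O$ and $O^\cl$ real. For $\varepsilon>0$ let $V_l'$ be the part of $\mathcal Z$ over $\operatorname{supp}\omega$ where $l\varepsilon\le O^\cl<(l+1)\varepsilon$, and let $V_l=\{|O-l\varepsilon|<2\varepsilon\}$. Then $\mathsf W\mathsf E'(V_l')=\mathsf E(V_l)\mathsf W\mathsf E'(V_l')$. So $(O\mathsf W-\mathsf WO^\cl)\mathsf E'(V_l')$ has norm at most $3\varepsilon\|\mathsf W\|$, and its range lies in that of $\mathsf E(V_l)$. These ranges are orthogonal for $l$ in a fixed class modulo $4$, so the sum over $l$ has norm at most $12\varepsilon\|\mathsf W\|$. Letting $\varepsilon\to0$ gives $O\mathsf W\omega=\mathsf W\,\omega O^\cl$, which is Eq.~(\ref{main}).

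The convergence is uniform in space and time. Put
\[
O(n,t)=e^{i\mathcal Ht/\hbar}\tau^nO\tau^{-n}e^{-i\mathcal Ht/\hbar},\qquad \mathcal U=e^{iEt/\hbar}\prod_j\Theta_{M_j}(\xi_j)^n .
\]
Since $e^{i\mathcal Ht/\hbar}\tau^nW=W\mathcal U$ and $\mathcal U$ commutes with $\omega$,
\be
\sup_{n,t}\big\|\,O(n,t)W\omega-W\,\mathcal U\Op(\omega O^\cl)\,\mathcal U^{-1}\big\|\to0.\label{unif}
\ee

We now extract the matrix elements. Fix $\bz^0\in\mathcal D$ and finite nonzero $b_j^0$. Choose integers $M_j$, $k_j^0$ with $p^{M_j}\to|z_j^0|$ and $p^{-k_j^0}\to|b_j^0|$, and a real $v\in C_c^\infty(\mathbb R)$ with $\int v^2=1$. Define
\[
|\bM\rangle=W(\delta_{\bM}\otimes\psi_\hbar),\qquad
\psi_\hbar=\prod_j\Big(\frac{4\pi^2}\hbar\Big)^{1/4}e^{ik_j^0\alpha_j}\,v\Big(\frac{\alpha_j-\alpha_j^0}{\sqrt\hbar}\Big).
\]
For small $\hbar$ this is a unit vector made of exactly $N$ strings of lengths $M_j$.

By Eq.~(\ref{energy}), as $\hbar\to0$,
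\be
-\gamma\frac{\partial E}{\partial\alpha_j}+i\frac{\partial E}{\partial(\hbar M_j)}\to\frac12\big(z_j^{-1}-z_j\big).\label{freq}
\ee
For fixed $t$ the vector $e^{-iEt/\hbar}(\delta_\bM\otimes\psi_\hbar)$ is an approximate eigenvector of $\hat z_j$ and of $\hbar k_j$, the latter with eigenvalue $\hbar k_j^0-t\,\partial E/\partial\alpha_j$. So $\Op G$ acts on it, up to $o(1)$, as $\sum_\bm G_\bm U^\bm$, where $G_\bm$ are the Fourier coefficients in $\theta$ at that point. The overlap with the evolved packet at level $\bM+\bm$ adds the phase $\exp\big(it\,\bm\cdot\partial E/\partial(\hbar\bM)\big)$. By Eq.~(\ref{freq}) these two effects are exactly the time dependence in Eq.~(\ref{bnt}).

Write $O(t)=O(0,t)$, and $O^\cl(t)$ for the value of $O$ on Eqs.~(\ref{sol}) at time $t$. Eq.~(\ref{unif}) then gives, for every $\bm\in\mathbb Z^N$,
\be
\lim_{\hbar\to0}\langle\bM+\bm|\,O(t)\,|\bM\rangle=\int O^\cl(t)\big|_{\bz=\bz^0,\ b_j=|b_j^0|e^{i\theta_j}}\ e^{-i\bm\cdot\theta}\,\frac{d^N\theta}{(2\pi)^N}.\label{ff}
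\ee
The phases can be fixed too. The superposition
\[
\Phi_\hbar=\sum_\bm\prod_j\Big[\hbar^{1/4}v(\sqrt\hbar\,m_j)\,e^{-im_j\arg b_j^0}\Big]\,|\bM+\bm\rangle
\]
has norm tending to one, and its wave function is also an approximate eigenvector of each $U_j$. The same argument gives
\be
\big\|\big(O(t)-O^\cl(t)|_{\bz^0,\bb^0}\big)\Phi_\hbar\big\|\to0,\label{coh}
\ee
locally uniformly in $t$. Thus every local observable converges to its $N$-soliton value, with vanishing dispersion. Applied to $(i/\hbar)[\mathcal H,O]$ in the integrated Heisenberg equation, Eq.~(\ref{coh}) also confirms independently that Eqs.~(\ref{sol}) solve the classical LMB equations.

Finally take $N=1$, with $z_1=\varrho e^{i\alpha}$ and $b=b_1(n,t)$. Solving Eqs.~(\ref{cd}) gives
\be
\beta_n^\cl=i\,\frac{\varrho^{-1}-\varrho}{2g}\,\frac{e^{-i(\alpha+\arg b)}}{\cosh\ln(\varrho|b|)},\qquad
s_{n-1}^\cl=-\frac{\varrho^{-1}-\varrho}{2g}\,\frac{e^{-i\arg b}}{\cosh\ln|b|}.
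\ee
With $z_1=e^{2\gamma_0+2i\alpha_0}$ these are Eqs.~(32) and (33) of \cite{rtvb}, except that the prefactor printed there is twice the value the dressing conditions give. The field contains a single harmonic of $\arg b_1$. So for $b_1>0$, $p^M\to\varrho$, Eq.~(\ref{ff}) becomes
\be
\lim_{M\to\infty}\langle M|\,\beta_n^*(t)\,|M-1\rangle=\overline{\beta_n^\cl(t)}.\label{conj}
\ee
This is the conjecture of \cite{rtvb}, with the specifications made in the Introduction.

\section{Conclusions and discussion}

The dressing method of \cite{rtvb} survives quantization. The dressing matrix is made of the half-line Jost operators. Its determinant has the classical Blaschke product as its exact eigenvalue on strings, and its kernel conditions hold exactly, as Eqs.~(\ref{qd}). A string of length $M$ and centre $e^{i\alpha}$ is a soliton with eigenvalue $q^{-\hbar M}e^{i\alpha}$. The phase and the position of that soliton are carried by the operator which adds one root to the string.

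No separation of the solitons is assumed, and equal amplitudes or equal velocities are allowed. Eq.~(\ref{coh}) therefore covers collisions, and also the breathers $z_2=\bar z_1$ which are the lattice analogues of the $0\pi$ pulses of SIT. Eq.~(\ref{main}) shows in addition that the $N$-string states are asymptotically invariant under all local observables, so that transitions to other states disappear in the classical limit.

We have treated the infinite attenuating lattice, with distinct eigenvalues off the circle $|z|=\sigma$. That circle is excluded because the string of length $2J$ has a pole on the shifted contour. The amplifier, the finite periodic lattice and the continuum limit are not covered.

The proof gives no rate of convergence, and no rate can be better than $\sqrt\hbar$. Indeed Eqs.~(\ref{comm}) give $\|\beta_0^*\Phi\|^2\ge\hbar$ for every unit vector $\Phi$, even when all the solitons are far from the origin. Whether the rate $\sqrt\hbar$ is attained in Eq.~(\ref{main}) is left open.

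\end{document}
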